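# Sharp rates for estimating the path density of a gradient field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The path density of a probability density measures how many steepest-ascent paths pass near a point. For β-smooth densities on ℝ^d, with any d ≥ 2 and β > 2, we show that its minimax sup-norm rate away from the filaments is (log n/n)^{(β−2)/(2β+d−1)}. On the filaments the path density can be infinite. For β ≥ 3 and flows without saddle connections, we determine the minimax L¹ exponent across the filaments. It has a phase transition governed by the Hessian eigenvalues at the saddles.

## 1. Background and results

### 1.1 Previous work

Let X have density g on ℝ^d, and let U be a closed ball. Genovese, Perone-Pacifico, Verdinelli and Wasserman [1] introduced, for d = 2, the path density

$$p(x)=\lim_{\rho\to0}\rho^{1-d}\,\mathbb P\big(X\in U\text{ and the ascent path from }X\text{ meets }B(x,\rho)\big).\tag{1}$$

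Their main result (Theorem 3 and Corollary 1) states that p can be estimated from n observations with error $O_P(n^{-1/4}\sqrt{\log n})$, uniformly over regular (non-critical) points. They conjecture an extension to d = 3 and leave higher dimensions open. We know of no later rate for p, and of no lower bound.

Later work concerns the paths themselves and related functionals.

- Error bounds for gradient lines and for Morse–Smale boundaries are given in [2] and [3].
- Koltchinskii, Sakhanenko and Cai [4] showed that integrating along an orbit gains one power of the bandwidth in the variance. Qiao and Polonik [5] used this for ridges.
- Arias-Castro and Qiao [6] prove a limit theorem at scale $(nh^{d+1})^{-1/2}$ for one gradient line on a bounded time interval.
- Chen and Gao [7] obtain the minimax rate $n^{-\beta/(2\beta+d-m)}$ for integrals over m-dimensional submanifolds.

We use the variance gain of [4]. However, p depends on the Jacobian of the flow, over unbounded times and near critical points, and these results do not cover it.

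### 1.2 Setting

Let d ≥ 2 and β > 2. The space $C^\beta$ consists of functions on ℝ^d with bounded derivatives up to order ⌈β⌉−1, the top ones being Hölder of exponent β−⌈β⌉+1.

Call a density $g\in C^\beta$ *admissible* if it is positive on U, its gradient points strictly inward on ∂U, and its critical points in U are nondegenerate. These points are modes, minima or saddles. Fix an admissible $g_0$, and let $\mathcal G_\varepsilon$ be the set of densities g with $\|g-g_0\|_{C^\beta}\le\varepsilon$.

For a function f, let $\psi_t$ be the flow of ∇f and let $\gamma_t=\psi_{-t}$ be the backward flow. Let τ(x) ∈ [0,∞] be the exit time of $\gamma_t x$ from U. Put

$$J_t(x)=\det D\gamma_t(x)=\exp\Big(-\int_0^t\Delta f(\gamma_sx)\,ds\Big),\qquad m_t(x)=f(\gamma_tx)\,J_t(x)\,1\{t\le\tau(x)\},$$

$$p_f(x)=\omega_{d-1}\,|\nabla f(x)|\int_0^\infty m_t(x)\,dt.\tag{2}$$

Here $\omega_{d-1}$ is the volume of the unit ball of $\mathbb R^{d-1}$. We add a superscript f when needed. Formula (2) is a weighted version of the specific catchment area of hydrology [8, 9].

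Let $\Sigma_f$ be the set of points whose backward orbit stays in U and converges to a saddle or a mode. In the plane it consists of the modes, the saddles and the filaments ascending from the saddles.

**Proposition 1.** Let g be admissible.

(a) $\Sigma_g$ is closed and Lebesgue-null. At regular interior points of $U\setminus\Sigma_g$, the limit (1) exists and equals $p_g(x)<\infty$.

(b) $p_g(x)\to\infty$ as x tends to a mode through regular points.

(c) If the backward orbit of a regular point x converges to a saddle q with Δg(q) ≤ 0, then both $p_g(x)$ and the limit (1) are infinite.

The estimator of [1] is bounded for each n. By (b), its error over all regular points is therefore infinite. The theorem of [1] cannot hold as stated, and a restriction, a weight or a different norm is needed.

### 1.3 New results

Put

$$h=(\log n/n)^{1/(2\beta+d-1)},\qquad r=h^{\beta-2},\qquad\delta=h^{\beta-1},\qquad\sigma=\frac{\beta-2}{\beta-1},$$

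so that $r=\delta^\sigma$. Let $K\in C_c^\infty$ have integral 1 and vanishing moments of orders 1,…,⌈β⌉. Let $\hat g(x)=n^{-1}h^{-d}\sum_iK((x-X_i)/h)$.

For β ≥ 3 our estimator is $\hat p=p_{\hat g}$. For 2 < β < 3 we also stop the integral in (2) at

$$\hat t(x)=\inf\{t\ge0:\ |\nabla\hat g(x)|\,J^{\hat g}_t(x)\le r\}.$$

We set $\hat p=0$ where the integral does not converge absolutely.

**Theorem 1 (uniform rate).** Let d ≥ 2 and β > 2. There are ε, C, M > 0 such that, for large n and every $g\in\mathcal G_\varepsilon$, with probability at least 1−1/n,

$$\min\{1,|\hat p(x)-p_g(x)|\}\le\frac{C}{\operatorname{dist}(x,\Sigma_g)^{M}}\Big(\frac{\log n}{n}\Big)^{\frac{\beta-2}{2\beta+d-1}}\quad\text{for all }x\in U\setminus\Sigma_g .$$

Let $S\subset U\setminus\Sigma_{g_0}$ be compact with nonempty interior, and let ε be sufficiently small. Then $\sup_S|\hat p-p_g|\le C_S\,r$ on the same event. Conversely, for some c > 0 and all large n,

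$$\inf_{\tilde p}\sup_{g\in\mathcal G_\varepsilon}\mathbb P_g\Big(\sup_S|\tilde p-p_g|\ge c\,r\Big)\ge\tfrac12,$$

where the infimum is over all estimators.

For d = 2 this rate is faster than $n^{-1/4}\sqrt{\log n}$ whenever β ≥ 9/2. For admissible Gaussian mixtures along curves, the filament model of [1], it gives $n^{-1/2+\zeta}$ for any ζ > 0. For β < 9/2, no estimator attains the rate stated in [1] uniformly over $\mathcal G_\varepsilon$, even away from the filaments.

The second theorem includes the filaments. For a critical point q of $g_0$, let $H_q=\nabla^2g_0(q)$. Let $A_q$ be the sum of its positive eigenvalues and $-B_q$ the sum of its negative ones. With ‖·‖ the operator norm, put

$$\alpha=\min_{q\text{ saddle}}A_q/\|H_q\|\qquad(\alpha=\infty\text{ if there is no saddle}).$$

**Theorem 2 (rate across the filaments).** Let β ≥ 3, and suppose no orbit of $\nabla g_0$ in U joins two saddles. Let S ⊂ U be compact with nonempty interior and contain a neighbourhood of each saddle; S = U is allowed. Let κ be the largest condition number of $H_q$ over modes q ∈ S, with κ = 0 if there are none. Put

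$$\theta=\frac{\min\{\beta-2,\ \alpha(\beta-1)\}}{2\beta+d-1},\qquad\theta'=\min\Big\{\theta,\ \frac{2}{2\kappa+1}\cdot\frac{\beta-1}{2\beta+d-1}\Big\}.$$

For every ζ > 0, every sufficiently small ε > 0 and all large n,

$$\inf_{g\in\mathcal G_\varepsilon}\mathbb P_g\Big(\int_S|\hat p-p_g|\le n^{-\theta'+\zeta}\Big)\ge1-\frac1n,\qquad\inf_{\tilde p}\sup_{g\in\mathcal G_\varepsilon}\mathbb P_g\Big(\int_S|\tilde p-p_g|\ge n^{-\theta-\zeta}\Big)\ge\frac18 .$$

Thus θ is the exact local minimax exponent if S omits the modes, and more generally if 2/(2κ+1) ≥ min{α,σ}.

**Example.** Take the equal mixture of $N((\pm a,0),I_2)$ with 1 < a ≤ √2, and a large centred disc U. The Hessian at the saddle is proportional to diag(a²−1,−1). So α = a²−1, and p is infinite at all regular points of the segment joining the modes. As a ↓ 1 we have 1/κ ∼ 2(a²−1). For a near 1, the exact exponent on all of U is therefore (a²−1)(β−1)/(2β+1). It can be arbitrarily small, however large β is.

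**Scope.** The absence of saddle connections is generic in the plane, but is a real restriction for d ≥ 3. Theorem 1 does not need it. We do not claim that M is optimal, or that θ′ is optimal when θ′ < θ.

## 2. The flow

We fix a small η > 0. Constants C, c may depend on η and on the fixed data, but not on n, x, t or the density in $\mathcal G_\varepsilon$. Constants implied by O(η) do not depend on η. Orbits are followed for at most one unit of time outside U. We fix a ball U′ containing the 1-neighbourhoods of all such orbit segments.

**Lemma 2 (cones).** Let μ be an eigenvalue of a symmetric matrix L. Let P project onto the eigenspaces with eigenvalues ≥ μ. Suppose w′ = (L+E(t))w with ‖E(t)‖ ≤ η, where η is small in terms of L. Then the cone |(I−P)w| ≤ 10|Pw| is invariant, and in it $|Pw(t)|\ge e^{(\mu-11\eta)t}|Pw(0)|$.

*Proof.* In the cone, (log|Pw|)′ ≥ μ−11η. On its boundary, (log|(I−P)w|)′ ≤ μ′+2η, where μ′ < μ is the next eigenvalue. ∎

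In a convex set where $\|\nabla^2f-H_q\|\le\eta$, the lemma applies with $L=\pm H_q$ to differences of orbits and to solutions of the variational equation.

Write $y-q=y_++y_-$ along the positive and negative eigenspaces of $H_q$. Define the *box* $\mathcal N_q=\{|y_+|\le\rho,\ |y_-|\le\rho\}$. Choose ρ small and then $\varepsilon_0$ small. Call f *near* $g_0$ if $\|f-g_0\|_{C^2(U')}\le\varepsilon_0$. Such an f is positive on U and has the following properties.

- **(D1)** In a collar of ∂U, the ascent flow crosses concentric spheres inward at speed at least c.
- **(D2)** On $\mathcal N_q$ we have $\|\nabla^2f-H_q\|\le\eta$, and f has exactly one critical point there. Along the ascent flow, $|y_+|$ strictly increases where $|y_+|=\rho$, and $|y_-|$ strictly decreases where $|y_-|=\rho$.
- **(D3)** Each orbit visits each box during at most one time interval, and spends time at most C in U outside the boxes.

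The first two follow from continuity and Taylor's formula. For (D3), an orbit leaving $\mathcal N_q$ keeps $|y_-|\le\rho$ until $|y_+|$ is a large fixed multiple of ρ. There f exceeds $\max_{\mathcal N_q}f$, so the orbit cannot return. Outside the boxes, f increases at rate |∇f|² ≥ c.

In the rest of this section f is near $g_0$.

**Lemma 3 (lingering near a saddle).** Let q be a saddle. Let $R_T(z)$ be the set of points of the slice $\mathcal N_q\cap\{y_+=z\}$ whose backward orbit stays in $\mathcal N_q$ for time T. Then:

- $R_T(z)$ has diameter at most $Ce^{-cT}$.
- Its measure in the slice is $e^{-(B_q+O(\eta))T}$, up to constant factors.
- $\bigcap_TR_T(z)$ is a single point $G(z)\in\Sigma_f$, and the negative component of G is (1/10)-Lipschitz.

The same measure estimate holds for the ascent flow on slices $\{y_-=z\}$, with $A_q$ in place of $B_q$.

*Proof.* We use Ważewski's retraction argument. Run the backward flow from the slice until time T or until $|y_-|=\rho$, and let Φ be the final value of $y_-$. By (D2), Φ is a continuous self-map of the disc $\{|y_-|\le\rho\}$ fixing its boundary. It is therefore onto, and $\Phi(R_T(z))$ contains the open disc.

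Apply Lemma 2 with $L=-H_q$ and μ its least positive eigenvalue. It shows that Φ expands distances on $R_T(z)$ by at least $e^{cT}$. Tangent vectors to the slice remain in the cone, so the matrix $D_t$ of their negative components solves $D_t'=(-H_q|_-+O(\eta))D_t$. Hence the Jacobian of Φ is $e^{(B_q+O(\eta))T}$. This gives the diameter and the measure.

The nested nonempty compact sets $R_T(z)$ thus meet in one point. Its backward orbit stays in the box, so it converges to the saddle of f. The difference of two such orbits is bounded, so it lies outside the cone. This gives the Lipschitz bound. ∎

The set $\Sigma_f$ is the union of the modes and countably many images of the graphs G, so it is null. Let T(x) be the first time the backward orbit of x exits U or lies in the box of a minimum. The set {T < ∞} is relatively open and equals $U\setminus\Sigma_f$, so $\Sigma_f$ is closed. Put

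$$\Lambda_t(x)=\exp\int_0^t\big(\|\nabla^2f(\gamma_sx)\|+\eta\big)ds,\qquad Q(x)=e^{C_1(1+T(x))},$$

where $C_1$ is a large constant.

**Lemma 4.** There are ι ∈ (0,1] and $M_1$ such that $Q(x)\le C\operatorname{dist}(x,\Sigma_f)^{-M_1}$ and, for 0 ≤ s ≤ t ≤ τ+1,

$$J_t\le Qe^{-c(t-s)}J_s,\qquad J_t\Lambda_t^{1+\iota}\le Qe^{-ct}.\tag{3}$$

*Proof.* At a minimum, $\operatorname{tr}H_q>\|H_q\|$ because d ≥ 2. For small ι and η, both $J_t$ and $J_t\Lambda_t^{1+\iota}$ therefore decay exponentially in its box. The remaining time is at most T+1, which gives (3).

Suppose the backward orbit lies in the box of a saddle or mode during [s, s+T′]. Then $\gamma_sx$ is within $Ce^{-cT'}$ of $\Sigma_f$. For a saddle this is Lemma 3. For a mode it holds because the backward flow expands distances in the box.

The map $\psi_s$ preserves $\Sigma_f$ and is $e^{Cs}$-Lipschitz on U. Hence $\operatorname{dist}(x,\Sigma_f)\le Ce^{Cs-cT'}$, that is,

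$$T'\le C\big(1+s+\log^+(1/\operatorname{dist}(x,\Sigma_f))\big).$$

By (D3), induction over the boundedly many visits gives $T\le C(1+\log^+(1/\operatorname{dist}(x,\Sigma_f)))$. ∎

**Proof of Proposition 1.** Take $g_0=g$. Let x be a regular interior point, and let Π be a small disc through x with normal ν = ∇g(x)/|∇g(x)|. No orbit crosses Π twice: before returning it must leave a fixed flow box, and g then gains more than its oscillation on Π.

The map $(t,y)\mapsto\gamma_ty$, y ∈ Π, has Jacobian $J_t(y)\,\nabla g(y)\cdot\nu$. So for Borel sets D ⊂ Π,

$$\mathbb P(X\in U,\text{ its path meets }D)=\int_DI(y)\,\nabla g(y)\cdot\nu\,dy,\qquad I(y)=\int_0^\infty m_t(y)\,dt .$$

The projection of B(x,s) onto Π along the flow lies between the discs of radii s and s(1+o(1)) about x. Meeting the ball and meeting its projection are equivalent unless |X−x| = O(s), an event of probability $O(s^d)$.

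By (D1), $m_t(y)\to m_t(x)$ as y → x, for almost every t. Thus I is lower semicontinuous by Fatou's lemma. It is finite and continuous off $\Sigma_g$ by Lemma 4 and dominated convergence. This proves (a). It also shows that (1) is infinite when I(x) = ∞.

In (c), the orbit converges exponentially to the hyperbolic point q, and Δg is Hölder. Hence $J_t\ge c(x)e^{-t\Delta g(q)}$ with c(x) > 0, and I(x) = ∞.

In (b), the backward orbit leaves the box of the mode q at a time T′ → ∞, with speed at least c. Therefore $|\nabla g(x)|\ge ce^{-(\|H_q\|+\eta)T'}$, while $I(x)\ge ce^{(B_q-d\eta)T'}$. Since $B_q>\|H_q\|$, the product diverges. ∎

Under the hypothesis of Theorem 2 we may also assume:

- **(D4)** No orbit meets two saddle boxes.

Indeed, otherwise there are $f_k\to g_0$ in C² with orbits passing ever closer to a saddle q and then to another saddle. Their exit points from a fixed box around q accumulate at a point whose backward $g_0$-orbit converges to q. By hypothesis, the forward orbit of that point converges to a mode. Nearby $f_k$-orbits are then trapped near that mode without approaching a saddle, a contradiction.

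Let A(y) be the sum of the positive eigenvalues of $\nabla^2g_0(y)$. It is continuous. Put $Z_t(x)=\exp\int_0^tA(\gamma_sx)\,ds$. The next estimate is in the spirit of the Bowen–Ruelle volume lemma [10].

**Lemma 5.** Under (D4), $\displaystyle\int_U1\{t\le\tau+1\}\,J_tZ_t\,dx\le Ce^{O(\eta)t}$.

*Proof.* J and Z change by bounded factors in unit time, so we may replace τ+1 by τ. Substituting $x=\psi_ty$ turns the integral into

$$\int_U\exp\Big(\int_0^tA(\psi_sy)\,ds\Big)dy .$$

An ascent orbit visits at most one minimum box $\mathcal N_{q_0}$, then at most one saddle box $\mathcal N_{q_1}$, then at most one mode box. Classify y by $q_0$, $q_1$ and the integer parts i, j of the times spent in the first two during [0,t]. On such a class the integrand is at most $C\exp(A_{q_0}i+A_{q_1}j+O(\eta)t)$.

Suppose j ≥ 2. For some integer k ∈ [i, i+C], the orbit of $\psi_ky$ stays in $\mathcal N_{q_1}$ for time j−1. By Lemma 3, such points fill volume at most $Ce^{-(A_{q_1}-O(\eta))j}$. Also $\det D\psi_k(y)\ge ce^{(A_{q_0}-O(\eta))i}$. So the class has volume at most $C\exp(-A_{q_0}i-A_{q_1}j+O(\eta)t)$.

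For j ≤ 1 the same bound follows from $\psi_iy\in U$. There are at most C(1+t)² classes, and summing over them proves the lemma. ∎

## 3. Stability of the estimated flow

Take ε so small that $\|g-g_0\|_{C^2}\le\varepsilon_0/2$ on $\mathcal G_\varepsilon$. Unmarked objects now refer to $g\in\mathcal G_\varepsilon$, and hatted ones to $\hat g$. Put $\xi=\hat g-\mathbb E\hat g$. Taylor's formula gives the bias bound

$$|D^k(\mathbb E\hat g-g)|\le Ch^{\beta-k},\qquad k\le2.\tag{4}$$

**Lemma 6.** With probability at least 1−1/n, for all k ≤ 3, x ∈ U′, |z| ≤ 1 and 0 < t ≤ 1,

$$|D^k\xi(x)|\le Ch^{\beta-k-1/2},\tag{5}$$

$$\Big|\int_0^tD^k\xi(\gamma_sx+z)\,ds\Big|\le Ch^{\beta-k}\Big(\frac{t}{|\nabla g(x)|}\Big)^{1/2}.\tag{6}$$

*Proof.* Recall that $\log n/n=h^{2\beta+d-1}$. The summands in (5) are $O(h^{-d-k})$ and have variance $O(h^{-d-2k})$. Bernstein's inequality and a net of polynomial size give (5) on any fixed ball.

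Let v = |∇g(x)|. If tv ≤ h, then (6) follows from (5) on a larger ball. So assume tv > h.

The velocity of the orbit solves $w'=-\nabla^2g(\gamma_sx)w$. On each of boundedly many pieces of [0,1], it has size comparable to v and nearly constant direction. The orbit therefore spends time O(h/v) in any ball of radius O(h).

Consequently the summand $Y=h^{-d-k}\int_0^tD^kK((\gamma_sx+z-X)/h)\,ds$ satisfies

$$|Y|\le Ch^{1-d-k}/v,\qquad\mathbb E|Y|\le Ch^{-k}t,\qquad\mathbb E|Y|^2\le Ch^{1-d-2k}\,t/v .$$

Bernstein's inequality bounds the deviation by $Ch^{\beta-k}(t/v)^{1/2}+Ch^{2\beta-k}/v$, with failure probability any prescribed power of 1/n. The first term dominates because tv > h.

On the region tv > h we have v ≥ h and t ≥ ch. Both sides of (6) are then Lipschitz in (x,z,t) with constants polynomial in n, and the right side is at least a fixed power of 1/n. A net of polynomial size completes the proof. ∎

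We work on this event until Section 5, with n large. On U′ we have $|\hat g-g|\le C\delta$ and $|\nabla\hat g-\nabla g|\le Ch^{1/2}r$. In particular (D1) holds for $\hat g$.

If β ≥ 3, then $\|\hat g-g\|_{C^2(U')}\to0$, so $\hat g$ is near $g_0$. Moreover $\nabla^2\hat g$ has a bounded σ-Hölder seminorm. Indeed, interpolating (5) bounds the seminorm of $\nabla^2\xi$ by $Ch^{\beta-5/2-\sigma}$, and

$$\beta-\tfrac52-\sigma=(\beta-3)(\beta-\tfrac32)/(\beta-1)\ge0 .$$

Fix a regular x ∈ U, and write v = |∇g(x)| and $\gamma_t=\gamma_tx$. Let $\lambda_+$ be the positive part of the largest eigenvalue of ∇²g. Define the increasing functions

$$\Gamma_t=\exp\int_0^t(\lambda_+(\gamma_s)+\eta)\,ds,\qquad W_t=v^{-1/2}\Lambda_t,\qquad\mathcal E_t=r(\Gamma_t/v)^{1/2}+(\delta W_t)^\sigma .$$

Then $|\nabla g(\gamma_t)|\ge v/\Gamma_t$, $\Gamma_t\le\Lambda_t$, $W_t\ge c$ and $\mathcal E_t\le CrW_t$.

**Lemma 7.** There is $c_1>0$ with the following property. Let $t_0\le\tau+1$ be finite, and suppose that either

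(a) β ≥ 3 and $\mathcal E_{t_0}\le c_1$, or

(b) $rW_{t_0}\log n\le c_1$.

Then for $t\le t_0$,

$$|\hat\gamma_t-\gamma_t|\le C\delta W_t,\qquad|\log(\hat J_t/J_t)|\le C\mathcal E_t.\tag{7}$$

Moreover, summing over integers j,

$$\int_0^{t_0}|\hat m_t-m_t|\,dt\le C\sum_{0\le j\le t_0}\mathcal E_jJ_j.\tag{8}$$

If $t_0=\tau+1$, then $\hat\tau<t_0$.

*Proof.* Let $e=\hat\gamma-\gamma$. Sum (4) and (6) over unit intervals. Since Γ grows at rate at least η,

$$\Big|\int_0^tD^k(\hat g-g)(\gamma_s)\,ds\Big|\le Ch^{\beta-k}(\Gamma_t/v)^{1/2},\qquad k=1,2.\tag{9}$$

*Case (a).* While |e| is below a small constant, $\|\nabla^2\hat g\|\le\|\nabla^2g(\gamma_t)\|+\eta$ on the segment from $\gamma_t$ to $\hat\gamma_t$. Write

$$-e'=[\nabla\hat g(\hat\gamma)-\nabla\hat g(\gamma)]+\nabla(\hat g-g)(\gamma).$$

By (9),

$$|e_t|\le\int_0^t\frac{\Lambda_s'}{\Lambda_s}|e_s|\,ds+C\delta(\Lambda_t/v)^{1/2}.\tag{10}$$

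Gronwall's inequality and $\int_0^t\Lambda_s^{-3/2}\Lambda_s'\,ds\le2$ give $|e_t|\le C\delta W_t$. For small $c_1$ this keeps |e| below the small constant up to time $t_0$.

Split $\Delta\hat g(\hat\gamma)-\Delta g(\gamma)$ in the same way. The Hölder bound and (9) give

$$|\log(\hat J_t/J_t)|\le C\int_0^t(\delta W_s)^\sigma ds+Cr(\Gamma_t/v)^{1/2}\le C\mathcal E_t .$$

*Case (b).* Now $\nabla^2\hat g$ may be unbounded as n grows. We prove (9) along $\hat\gamma$ instead, by a dyadic argument modelled on nonlinear Young integration [11].

Work on the maximal initial subinterval of $[0,t_0]$ on which |e| ≤ h/log n. Let I be its intersection with [j, j+1]. Let [e] be the ½-Hölder seminorm of e on I, and let $V=(\Gamma_j/v)^{1/2}$. We claim that for [s,t] ⊂ I and k = 1, 2,

$$\Big|\int_s^tD^k\xi(\hat\gamma)\Big|\le Ch^{\beta-k}V(t-s)^{1/2}\Big(1+\frac{[e]\log n}{h}\Big).\tag{11}$$

Divide [s,t] into $2^i$ pieces of length $\ell=2^{-i}(t-s)$. Let $e^{(i)}$ be e frozen at the left endpoint of each piece. By (6), the integral along $\gamma+e^{(0)}$ is at most $Ch^{\beta-k}V(t-s)^{1/2}$.

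On a piece of level i, the functions $e^{(i)}$ and $e^{(i-1)}$ are constants differing by at most $[e]\ell^{1/2}$. Differentiate in the shift z and apply (6) with k+1. The integral over that piece changes by at most $Ch^{\beta-k-1}V[e]\ell$. So each level changes the total by at most $Ch^{\beta-k-1}V[e](t-s)$.

After O(log n) levels we have ℓ ≤ h. By (5), replacing $e^{(i)}$ by e then costs at most $Ch^{\beta-k-3/2}[e]h^{1/2}(t-s)$. This proves (11).

Now write

$$-e'=[\nabla g(\hat\gamma)-\nabla g(\gamma)]+\nabla(\hat g-g)(\hat\gamma).$$

By (4) and (11),

$$[e]\le Ch/\log n+C\delta V+CrV\log n\,[e].$$

Since $rV\log n\le c_1$ and δ = hr, we get [e] ≤ Ch/log n for small $c_1$. Thus (11) yields (9) with $\hat\gamma$ in place of γ, and (10) follows as before. Hence $|e_t|\le C\delta W_t\le Cc_1h/\log n$, so for small $c_1$ the maximal interval is all of $[0,t_0]$. The Jacobian bound follows from the same splitting, because Δg is σ-Hölder.

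*Proof of (8).* When both orbits are in U, (7) gives $|\hat m_t-m_t|\le C\mathcal E_tJ_t$. When exactly one is in U, $\gamma_t$ is within $|e_t|$ of ∂U. By (D1), $|t-\tau|\le C\delta W_t<1$ at such a time, which proves the last assertion.

If $t_1$ is the supremum of these exceptional times, they have total length at most $C\delta W_{t_1}$ and contribute at most $C\mathcal E_{t_1}J_{t_1}$. Finally, $\mathcal E_tJ_t$ changes by a bounded factor in unit time. This gives (8). ∎

## 4. Upper bounds

Write $\hat v=|\nabla\hat g(x)|$.

### 4.1 Theorem 1

We show that $|\hat p(x)-p_g(x)|\le CrQ$ whenever $Q\le r^{-\iota/2}$. In the opposite case $1\le rQ^{2/\iota}$. Lemma 4 then gives the weighted bound with $M=2M_1/\iota$. The bound on S also follows: by compactness and continuous dependence, T is bounded on S uniformly over $\mathcal G_\varepsilon$ for small ε.

First consider the estimator stopped at $\hat t$, for any β > 2. If v ≤ r/2, then $\hat t=0$, and $p_g\le CrQ$ by (3).

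Suppose v > r/2, so that $\hat v/v=1+O(h^{1/2})$. Let $t_0$ be the smaller of τ+1 and the first time at which $vJ_t=r/4$. It is finite by (3), and

$$\tfrac r4W_{t_0}^{1+\iota}\le v^{(1-\iota)/2}J_{t_0}\Lambda_{t_0}^{1+\iota}\le CQ .$$

Therefore $rW_{t_0}\le C(r^\iota Q)^{1/(1+\iota)}\le Cr^{\iota/4}$, and Lemma 7(b) applies. In particular $\hat v\hat J_t=(1+o(1))vJ_t$ on $[0,t_0]$.

Let $t_1=\min(\hat t,t_0)$. There are two cases.

- If $\hat t\le t_0$, then $vJ_{t_1}\le2r$, so $v\int_{t_1}^\infty m_t\,dt\le CrQ$ by (3).
- Otherwise $t_0=\tau+1$, and both integrands vanish after $t_1$.

On $[0,t_1]$, (8) and (3) bound the error by

$$C|\hat v-v|\,Q+Cvr\sum_{j\le t_0}W_jJ_j\le CrQ .$$

This proves the claim for the stopped estimator.

For β ≥ 3 it remains to bound the part after $\hat t$. For large $C_1$, the ordinary Gronwall inequality gives $|\hat\gamma_t-\gamma_t|\le CrQ=o(1)$ for t ≤ T+1. At time T+1 the true orbit is at distance at least c outside U, or at depth at least c inside a minimum box. Hence $\hat T\le T+1$. Applying (3) to $\hat g$ gives $\hat v\int_{\hat t}^\infty\hat m_t\,dt\le CrQ$. ∎

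### 4.2 Theorem 2

Let $\bar\alpha=\min\{\sigma,\alpha,2/(2\kappa+1)\}$, so that $\delta^{\bar\alpha}=(\log n/n)^{\theta'}$. Choose the boxes so that (D4) holds and the boxes of modes outside S miss S.

For regular x ∈ S and t ≤ τ+1 we have

$$v\le Ce^{-c_0t}Z_t,\qquad\Gamma_t\le Ce^{O(\eta)t}Z_t,\qquad\Lambda_t\le Ce^{O(\eta)t}\,v^{-\kappa}Z_t^{1/\bar\alpha},\tag{12}$$

with $c_0>0$ independent of η. To see this, let $T_q$ be the time spent in $\mathcal N_q$ during [0,t]. Then (12) follows from three facts.

- We have $\sum_q T_q\ge t-C$ and $\log Z_t\ge\sum_q A_qT_q-O(\eta)t$. Also $\lambda_+\le A_q+\eta$ on $\mathcal N_q$.
- At saddles and minima, $A_q>0$ and $\|H_q\|\le A_q/\bar\alpha$.
- A mode box can be visited only at the start of the backward orbit. If $\mu_q$ is the least absolute eigenvalue of $H_q$, the speed grows there at rate at least $\mu_q-\eta$. So $v\le Ce^{-(\mu_q-\eta)T_q}$, while $\|H_q\|\le\kappa\mu_q$.

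The first inequality of (12) holds for every function near $g_0$, including $\hat g$. Put $t_n=(2/c_0)\log n$. By Lemma 5, times $t>t_n$ contribute at most C/n to both $\int_Sp_g$ and $\int_S\hat p$. Since $\int_U\hat m_t\,dx=\int_U\hat g\le C$, replacing $\hat v$ by v for $t\le t_n$ costs at most Cr log n. It remains to bound

$$\int_Sv\int_0^{t_n}|\hat m_t-m_t|\,dt\,dx .$$

Put $Y_t=\delta^{\bar\alpha}Z_t/v$. For $t\le\min(t_n,\tau+1)$, (12) and the definition of $\bar\alpha$ give

$$r(\Gamma_t/v)^{1/2}\le Cn^{O(\eta)}Y_t,\qquad\delta W_t\le Cn^{O(\eta)}Y_t^{1/\bar\alpha}.$$

Since $\sigma\ge\bar\alpha$, there is $N=n^{O(\eta)}\ge1$ such that $\mathcal E_t\le n^{-\eta}NY_t$ whenever $Y_t\le1$.

Let $t_0(x)$ be the smallest of $t_n$, τ+1 and the first time at which $NY_t\ge1$. If $t_0>0$, then $\mathcal E_{t_0}\le n^{-\eta}$, and Lemma 7(a) gives

$$v\int_0^{t_0}|\hat m_t-m_t|\,dt\le CN\delta^{\bar\alpha}\sum_{j\le t_n}1\{j\le\tau+1\}\,Z_jJ_j.\tag{13}$$

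If $t_0=t_n$ or $t_0=\tau+1$, later times contribute nothing more. Otherwise $v\le N\delta^{\bar\alpha}Z_{t_0}$. The two orbits are o(1) apart up to time $t_0$, and A is uniformly continuous on U′, so $Z_{t_0}\le e^{\eta t_0}\hat Z_{t_0}$. Both Z and $\hat Z$ are nondecreasing. Hence for $t_0<t\le t_n$,

$$v\,|\hat m_t-m_t|\le n^{O(\eta)}\delta^{\bar\alpha}\,(Z_tm_t+\hat Z_t\hat m_t).\tag{14}$$

Integrate (13) and (14), using Lemma 5 for both g and $\hat g$. We obtain $\int_S|\hat p-p_g|\le Cn^{O(\eta)}\delta^{\bar\alpha}$. Taking η small in terms of ζ finishes the proof. ∎

## 5. Lower bounds

Unmarked objects now refer to $g_0$.

### 5.1 Perturbations along orbits

Let $x_*$ be a regular interior point of S. Use orthonormal coordinates $(s,z)\in\mathbb R\times\mathbb R^{d-1}$ centred at $x_*$, with the s-axis along $\nu=\nabla g_0(x_*)/|\nabla g_0(x_*)|$. Nearby orbits are graphs z = F(s,y) with F(0,y) = y. They solve an ODE with $C^{\beta-1}$ right side. So F is C¹, and F(·,y) is bounded in $C^\beta$.

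Choose ℓ small and then ℓ′ much smaller, so that the flow box |s| ≤ ℓ, |y| ≤ 2ℓ′ has these properties:

- It lies in the interior of S.
- On it, $|\partial_sF|\le1/100$ and $\|\partial_yF-I\|\le1/100$.
- $g_0$ is smaller on the face s = −ℓ than anywhere on the part s ≥ −ℓ/2.

Let $y_j$ be the points of a translate of $5h\mathbb Z^{d-1}$ with $|y_j|\le3\ell'/2$. Let χ ≥ 0 be smooth, nonzero and supported in (−ℓ/2,0). Let k be smooth and supported in the unit ball of $\mathbb R^{d-1}$, with ∫k = 0. For bits $b_j\in\{0,1\}$ set

$$w_j(s,z)=a\,h^\beta\chi(s)\,k\Big(\frac{z-F(s,y_j)}h\Big),\qquad g_b=g_0+\sum_jb_jw_j .$$

The $w_j$ have disjoint supports, integral zero and $C^\beta$ norm O(a). So $g_b\in\mathcal G_\varepsilon$ for small fixed a > 0 and large n. If two bit strings differ only in position j, the Kullback–Leibler divergence between their n-sample laws is at most

$$Cn\int w_j^2\le Ca^2nh^{2\beta+d-1}.\tag{15}$$

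Let $\mathcal T_j$ be the union of the $g_0$-orbits through $\{0\}\times B(y_j,2h)$. These open tubes are disjoint, and $\mathcal T_j$ contains the support of $w_j$. The complement of $\mathcal T_j$ is a union of orbits of $g_0+w_j$, so $\mathcal T_j$ is also invariant under that flow. Consequently

$$p_{g_b}=p_{g_0+b_jw_j}\quad\text{on }\mathcal T_j\cap U.\tag{16}$$

Let $\mathcal V$ be the part 0 < s < ℓ, |y| < ℓ′ of the flow box. Let $\mathcal V_j$ be its subset where $|y-y_j|\le h/8$.

Fix $x\in\mathcal V_j$ and put $f=g_0+w_j$ and $e_t=\gamma^f_tx-\gamma_tx$. Let $t_1=O(\ell)$ be the time at which $\gamma_tx$ reaches s = −ℓ. Since $|\nabla w_j|=O(\delta)$, we have $|e_t|=O(\delta)=o(h)$ for $t\le t_1$. So the perturbed orbit crosses the support of χ inside the *core* $|z-F(s,y_j)|\le h/2$. After $t_1$ it never meets the support of $w_j$, because f decreases along it.

### 5.2 Focusing the paths

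Choose the flow box disjoint from $\Sigma_{g_0}$, and let k(z) = −|z|²/2 for |z| ≤ 1/2. In the core,

$$-\Delta w_j=a\,r\,\chi(s)\big(d-1+|\partial_sF(s,y_j)|^2\big)+O(rh).$$

Within bounded time, both orbits leave U or enter a minimum box, where the backward flow contracts. Thus $|e_t|\le C\delta e^{-ct}$ for t ≤ τ+1, and

$$\int_0^{\tau+1}|\Delta g_0(\gamma^f_tx)-\Delta g_0(\gamma_tx)|\,dt=O(\delta^{\min(1,\beta-2)})=o(r).$$

It follows that $J^f_t/J_t\ge1-o(r)$ throughout, and $J^f_t/J_t\ge1+cr$ once the orbit has passed s = −ℓ/2. The stretch −ℓ ≤ s ≤ −ℓ/2 contributes at least c to $\int m_t\,dt$. The density factors, and the exit times when finite, differ by O(δ) = o(r). Also $\nabla f(x)=\nabla g_0(x)$. Therefore

$$p_{g_0+w_j}-p_{g_0}\ge cr\quad\text{on }\mathcal V_j.\tag{17}$$

**The lower bound of Theorem 1.** We use the following consequence of [12, Theorem 2.5]. Suppose m+1 hypotheses have parameters at pairwise distance at least 2s, and each has divergence at most (log m)/10 from the first. If m is large, every estimator errs by at least s with probability at least 1/2 under one of them.

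Take $g_0$ and the $m\asymp h^{1-d}$ densities $g_0+w_j$ with $\mathcal V_j\neq\emptyset$. By (16) and (17), their path densities are pairwise at least cr apart in the sup norm on S. By (15), the divergences are at most Ca² log n, which is at most (log m)/10 for small a. ∎

### 5.3 Reduction for the L¹ loss

From now on take $h=n^{-1/(2\beta+d-1)}$, and redefine r and δ accordingly. Put

$$\Delta_j=\int_{\mathcal V_j}|p_{g_0+w_j}-p_{g_0}| .$$

These numbers are finite by (12) and Lemma 5.

We use Assouad's argument. Given an estimator $\tilde p$, let $\tilde b_j$ select whichever of the two functions is closer to $\tilde p$ in $L^1(\mathcal V_j)$. By (16), the loss under $g_b$ is at least $\frac12\sum_j\Delta_j1\{\tilde b_j\ne b_j\}$.

By (15) and Pinsker's inequality, neighbouring laws are within total variation 1/2 for small a. Under the uniform prior on b, each bit is therefore wrong with probability at least 1/4. A [0,1]-valued variable with mean at least 1/4 exceeds 1/8 with probability at least 1/8. So for some b,

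$$\mathbb P_{g_b}\Big(\int_S|\tilde p-p_{g_b}|\ge\tfrac1{16}\sum_j\Delta_j\Big)\ge\tfrac18.\tag{18}$$

The sets $\mathcal V_j$ have total volume at least c, so (17) gives $\sum_j\Delta_j\ge cr$. This proves the lower bound of Theorem 2 when α ≥ σ.

### 5.4 Displacing a filament

Suppose α < σ, and let the saddle q attain α. Put $\mu=\|H_q\|$. Since $A_q<\mu$, the number −μ is an eigenvalue of $H_q$, and $B_q>A_q$. Let u be a corresponding unit eigenvector. We use the cone of Lemma 2 for $L=-H_q$ and this μ.

Take $\mathcal N_q\subset S$. Let $x_*\ne q$ be a point of the graph G of Lemma 3 in the interior of $\mathcal N_q$, and place the flow box inside $\mathcal N_q$. The velocity along the backward orbit of $x_*$ is bounded, so ν lies outside the cone. Hence |u·ν| ≤ 1/10.

Let u′ be the z-component of u, and let k(z) = −u′·z for |z| ≤ 1/2. In the core,

$$-\nabla w_j=a\,\delta\,\chi(s)\big[u'-(u'\cdot\partial_sF(s,y_j))\,\nu\big]+O(\delta h),$$

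and the bracket is within 0.11 of u.

We have $e'=-\bar H_te-\nabla w_j(\gamma^f_tx)$, where $\bar H_t$ is an average of Hessians of $g_0$. For small ℓ, the propagator of the linear part up to time $t_1$ is within 1/100 of the identity. By variation of constants,

$$e_{t_1}=c_x\,\delta\,(u+u''),\qquad c_x\ge c,\quad|u''|\le\tfrac14 .$$

This vector lies in the cone. After $t_1$, and while both orbits remain in $\mathcal N_q$, Lemma 2 gives

$$|e_t|\ge c\,\delta\,e^{(\mu-11\eta)t}.\tag{19}$$

Put $T_0=\mu^{-1}\log(1/\delta)$ and $T_1=(1+\sqrt\eta)T_0$. Let E be the set of $x\in\mathcal V$ whose backward $g_0$-orbit stays in $\mathcal N_q$ for time $T_1$. The open set $\mathcal V$ meets the graph G along the forward orbit of $x_*$. So Lemma 3 gives, for large n,

$$\operatorname{vol}(E)\ge ce^{-(B_q+O(\eta))T_1}.$$

By averaging over translates of the lattice, we may assume that $\bigcup_j\mathcal V_j$ contains a fixed fraction of this volume.

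Let $x\in E\cap\mathcal V_j$. In $\mathcal N_q$ the Jacobians grow at rate $B_q-A_q+O(\eta)$, so

$$p_{g_0}(x)\ge ce^{(B_q-A_q-O(\eta))T_1}.$$

By (19), the perturbed orbit leaves $\mathcal N_q$ by time $(1+O(\eta))T_0+C<T_1$. The function f is near $g_0$ for large n, because $\|w_j\|_{C^2}=O(r)$. By (D2)–(D4), the orbit afterwards meets no saddle box or mode box, so within bounded time it exits U or enters a minimum box. Hence

$$p_f(x)\le Ce^{(B_q-A_q+O(\eta))T_0}.$$

For small η, the gap $(B_q-A_q)\sqrt\eta$ dominates the O(η) terms. So $p_f(x)\le p_{g_0}(x)/2$ for large n. Integrating over $E\cap\bigcup_j\mathcal V_j$ gives

$$\sum_j\Delta_j\ge ce^{-(A_q+O(\eta))T_1}=c\,\delta^{\alpha+O(\sqrt\eta)}.$$

Since $\delta^\alpha=n^{-\theta}$, taking η small and applying (18) completes the proof of Theorem 2. ∎
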